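\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, tikz}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\title{Algebraic M-curves of degree 9 with three nests, two of them even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Hilbert's sixteenth problem asks how the ovals of a real plane algebraic curve of given degree can be arranged.
Consider an $M$-curve of degree $9$ with three non-empty ovals, surrounding $\alpha_1$, $\alpha_2$ and $\alpha_3$ empty ovals.
A.~Korchagin conjectured that at least two of the $\alpha_i$ are odd, and S.~Fiedler-Le Touz\'e proved that at least one is.
We disprove the conjecture with real algebraic curves, so that her bound is optimal.
We realize $67$ isotopy types with exactly one odd $\alpha_i$, among them all those having at least $10$ exterior empty ovals.
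\end{abstract}

\section{Introduction}

\subsection{Real schemes and patchworking}
The real part of a non-singular real plane curve of odd degree $m$ consists of one one-sided circle $\mathcal{J}$, the
{\em pseudo-line\/}, and of two-sided circles, the {\em ovals\/}. By Harnack's theorem there are at most $(m-1)(m-2)/2$ ovals.
The curves reaching this bound are the {\em $M$-curves\/}; in degree $9$ they have $28$ ovals.
An oval is {\em empty\/} if the disc that it bounds contains no other oval, and {\em exterior\/} if no oval surrounds it.
The isotopy type of the real part in $\mathbb{R}P^2$ is the {\em real scheme\/} of the curve. We write it in Viro's notation:
an integer stands for that many empty ovals, and $1\langle \alpha \rangle$ for an oval surrounding $\alpha$ empty ones.
As in \cite{flt1}, a configuration $1\langle \alpha \rangle$ with $\alpha > 0$ is called a {\em nest\/}.

The real schemes of $M$-curves are known for $m \leq 7$, and up to six cases for $m = 8$. For $m = 9$, constructions are due to
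Korchagin \cite{ko1}, \cite{ko2} and Orevkov \cite{or1}, and the schemes given by combinatorial patchworking have recently been
enumerated \cite{gjkw}. The classification in this degree is far from complete.

We shall need Viro's method in its general form \cite{vi1}, \cite{vi2}, \cite{vi3}.
Let $\varphi(x, y)$ be a real polynomial with Newton polygon $\Delta$. It is {\em non-degenerate\/} if $\varphi$ and its truncations
to the edges of $\Delta$ define non-singular curves in $(\mathbb{R}^*)^2$. Identify each open quadrant with the interior of a copy
of $\Delta$. The closure of the curve $\varphi = 0$ in these four copies is the {\em chart\/} of $\varphi$. Its endpoints on an edge
correspond to the real branches of the truncation to this edge.

\begin{description}
\item[Patchworking theorem (Viro):]
{\em Let a convex lattice polygon be subdivided into lattice polygons $\Delta_k$, which are the linearity domains of a convex function $\nu$.
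Let $c_{ij}$ be real numbers such that each $\varphi_k = \sum_{(i,j) \in \Delta_k} c_{ij}x^iy^j$ is non-degenerate with Newton
polygon $\Delta_k$. For small $t > 0$, the chart of $\sum (c_{ij} + O(t))\,t^{\nu(i,j)}x^iy^j$ is isotopic to the union of the charts
of the $\varphi_k$.\/}
\end{description}

The proof of this theorem is local. If $\nu = ai + bj + {\rm const}$ on $\Delta_k$, then the curve converges to $\varphi_k = 0$ in the
coordinates $(t^ax, t^by)$. Between two such scales, it consists of the branches of the truncation to the common edge.

\subsection{Results}
Let $C_9$ be an $M$-curve of degree $9$ with real scheme
\begin{displaymath}
\langle \mathcal{J} \amalg 1 \langle \alpha_1 \rangle \amalg 1 \langle \alpha_2 \rangle \amalg 1 \langle \alpha_3 \rangle \amalg \beta \rangle,
\qquad \alpha_i > 0, \quad \alpha_1 + \alpha_2 + \alpha_3 + \beta = 25.
\end{displaymath}
We abbreviate this scheme as $(\alpha_1, \alpha_2, \alpha_3)$. The following statement is known as Korchagin's third conjecture,
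see \cite{ko1}, \cite{ko2}, \cite{flt2}.

\begin{conjecture}
At least two of the numbers $\alpha_1, \alpha_2, \alpha_3$ are odd.
\end{conjecture}

Fiedler-Le Touz\'e \cite{flt1} showed that the $\alpha_i$ cannot all be even. In \cite{flt2} she proved the conjecture for the
curves without jump (see section 5.2 for this notion), and left the general case open.
We show that it is false.

\begin{description}
\item[Theorem 1]
{\em Let $\alpha_1$ be odd and $\alpha_2 \leq \alpha_3$ be even, all three positive, and let $\beta = 25 - \alpha_1 - \alpha_2 - \alpha_3$.
The scheme $(\alpha_1, \alpha_2, \alpha_3)$ is realized by a real algebraic $M$-curve of degree $9$ in each of the following cases:
\begin{enumerate}
\item $\beta \geq 10$;
\item $\beta = 8$ and the scheme is not $(5,6,6)$;
\item $\beta = 6$ and the scheme is $(1,2,16)$, $(1,6,12)$, $(1,8,10)$, $(5,2,12)$, $(7,2,10)$, $(7,6,6)$, $(9,2,8)$, $(11,2,6)$ or $(15,2,2)$;
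\item $\beta = 4$ and the scheme is $(1,2,18)$, $(1,4,16)$, $(1,8,12)$, $(5,4,12)$, $(7,2,12)$, $(7,6,8)$, $(9,4,8)$, $(11,4,6)$ or $(15,2,4)$.
\end{enumerate}}
\end{description}

The theorem of \cite{flt1} thus gives the best possible lower bound for the number of odd nests.
There are $161$ schemes with exactly one odd $\alpha_i$, and Theorem~1 realizes $34 + 15 + 9 + 9 = 67$ of them.
The $36$ schemes with $\beta = 0$ are ruled out by \cite{flt2}, because a jump involves an exterior empty oval.
We do not decide the other $58$.

Our curves are close to the union of a triple conic and three lines through a point of this conic.
Along the conic we glue a trigonal curve (section 3). At the common point we glue a Cremona transform of a quintic which is in
special position with respect to two lines (section 2). It is the quintic that produces the unexpected parity.
The gluing is done in section 4, and the ovals are counted in section 5.

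Trigonal curves were used to construct $M$-curves of degree $9$ in \cite{ko2} and \cite{or1}, and perturbations of triple curves
appear in \cite{or2}. The arrangements of ovals of trigonal $M$-curves are known from the theory of dessins \cite{or1}, \cite{dik}.
We obtain those that we need from an explicit formula, since we have to keep two nodes and prescribe a fibre.

\section{Auxiliary quintics}

\subsection{Two cuspidal quintics}
Two real lines $E$ and $F$ meeting at a point $q$ divide $\mathbb{R}P^2$ into two open {\em sectors\/}.

\begin{definition}
Let $C_5$ be a real quintic whose only singularity is an ordinary cusp $r$, and whose real part consists of a pseudo-line
$\mathcal{J}_5$, a loop $\Omega$ through $r$, and four ovals. We say that $C_5$ is {\em admissible of type $e$\/} if there are lines
$E, F$ with the following properties.
\begin{enumerate}
\item
$C_5 \cdot F = 3r + c + q$ and $C_5 \cdot E = 3q + s_1 + s_2$, where $q \in \mathcal{J}_5$ and $r, c, s_1, s_2$ are distinct points
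of $\Omega$. The points $q, r, c$ cut $F$ into three segments $[qr]$, $[rc]$, $[cq]$, and the two half-branches of the cusp
leave $r$ in the direction of $[rc]$.
\item
Let $S$ be the sector that does not meet $\mathcal{J}_5$. The arc of $\Omega$ from $r$ to $c$ that starts into $S$ contains $s_1$ and $s_2$.
\item
Exactly $e$ of the four ovals lie in $S$, and they lie in the component of $S \setminus \Omega$ adjacent to $[qr]$.
\end{enumerate}
\end{definition}

The sector $S$ is well defined, as $\mathcal{J}_5 \setminus \{q\}$ is connected and avoids $E \cup F$.
By Bezout's theorem with lines, $\Omega$ and the four ovals are empty.

\begin{lemma}
There exists an admissible quintic of type $0$.
\end{lemma}

{\em Proof\/}
Let $F = \{v = 0\}$, $E = \{v = u + 1\}$ and
\begin{displaymath}
g(u, v) = 9v^2 - 7u^2v + u^3(u+1)(2u-5).
\end{displaymath}
One has $g(u, u+1) = (u+1)^3(2u-3)(u-3)$. Put
\begin{displaymath}
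r = (0, 0), \quad q = (-1, 0), \quad c = (\tfrac52, 0), \quad s_1 = (\tfrac32, \tfrac52), \quad s_2 = (3, 4).
\end{displaymath}
The discriminant of $g$ with respect to $v$ is $u^3(180 + 157u - 72u^2)$. Its non-zero roots are $u_- \in (-1, 0)$ and $u_+ \in (3, 4)$.
So the real affine curve consists of an unbounded arc over $u \leq u_-$, which contains $q$, and of a loop $\Omega$ over $[0, u_+]$
with a cusp at $r$. The parabola $18v = 7u^2$ separates the upper and lower halves of $\Omega$. The points $s_1, s_2$ are above it and $c$ is below.
The upper half starts from $r$ into the sector $S = \{0 < v/(u+1) < 1\}$.

The unbounded arc closes up to a pseudo-line at the point at infinity $T$ of the $v$-axis. This point is not in the closure of $S$.
In the coordinates $a = u/v$, $b = 1/v$ centred at $T$, the equation is
\begin{displaymath}
9b^3 + 2a^5 - 7a^2b^2 - 3a^4b - 5a^3b^2 = 0.
\end{displaymath}
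With weights $3$ for $a$ and $5$ for $b$, the principal part is $9b^3 + 2a^5$, so $T$ is a singular point of type $E_8$.
There are no singular points other than $r$ and $T$.

It remains to smooth $T$ without disturbing $r$ and $q$. Let $W$ be the space of real polynomials of degree at most $5$ which contain none of
the monomials $1, u, u^2, v, uv$, and whose restriction to $E$ is divisible by $(u+1)^3$. The monomials
$1, u, \dots, u^5, v, uv$ span a complement of $W$. At $T$, the monomial $u^iv^j$ becomes $a^ib^{5-i-j}$, so these eight monomials have weight
at least $15$. They vanish therefore in the Tjurina algebra of $T$, which has the basis $a^ib^j$, $i \leq 3$, $j \leq 1$.
Hence $W$ maps onto this algebra, and is a versal deformation of $T$.
The singularity $E_8$ has a smoothing with four ovals (see \cite{vi2}, or the remark after Lemma~4), and we realize it by a polynomial of $W$
close to $g$. The four ovals are close to $T$, hence outside of $S$. $\Box$

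\medskip
For the second quintic we use the usual description of the deformations of a double point.
Let $g(a, b)$ be real analytic, with $g = g_b = 0$ and $g_{bb} > 0$ at the origin. The {\em polar\/} $g_b = 0$ is a graph over the $a$-axis;
let $g^*(a)$ be the restriction of $g$ to it. By the Morse lemma with parameter, $g = \tilde b^2 + g^*(a)$.
So the real curve $g = 0$ has two sheets over the set $g^* < 0$, one on each side of the polar.
Assume that $g^* = \kappa a^n + \dots$ with $\kappa > 0$, and let $h_k$, $k_0 \leq k < n$, be functions of order exactly $k$ along the polar.
For $g_\lambda = g + \sum \lambda_k h_k$, the function $g_\lambda^*$ is a positive unit times a monic polynomial $p_\lambda(a)$ of degree $n$.
At $\lambda = 0$, the derivative $\partial g_\lambda^* / \partial \lambda_k$ is the restriction of $h_k$ to the polar.
By the inverse function theorem, the coefficients of $a^{k_0}, \dots, a^{n-1}$ in $p_\lambda$ may be given arbitrary small values.

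\begin{lemma}
There exists an admissible quintic of type $2$.
\end{lemma}

{\em Proof\/}
Let $F = \{v = 0\}$, $E = \{u = 1\}$ and
\begin{displaymath}
g(u, v) = (v - u^2)^2 + u^3(v - u^2) + \tfrac14 v(v - 2u^2)^2.
\end{displaymath}
Put $r = (0, 0)$, $q = (1, 0)$, and let $s$ be the point at infinity of $E$. One has $g(u, 0) = u^4(1-u)$ and $g(1, v) = v^3/4$.
With $\zeta = v - u^2$, $a = u/v$ and $b = 1/v$,
\begin{align*}
g &= (\zeta + \tfrac12 u^3)^2 + \tfrac14(\zeta^3 - u^2\zeta^2 - u^4\zeta), \\
g/v^5 &= \tfrac14(b - 2a^2)^2 + a^3(b - a^2) + b(b - a^2)^2.
\end{align*}
At $r$, the polar is $\zeta = -u^3/2 + O(u^4)$ and $g^* = u^7/8 + \dots$. At $s$, the polar is $b = 2a^2 + O(a^3)$ and $g^* = a^5 + \dots$.
These points have types $A_6$ and $A_4$.

The birational substitution $v = u^2/w$ transforms $g/v^2$ into
\begin{displaymath}
(1-w)^2 + w(1-w)\,u + \frac{(1-2w)^2}{4w}\,u^2,
\end{displaymath}
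whose discriminant with respect to $u$ is $(w-1)^3(w^2 - 3w + 1)/w$. So the quintic is irreducible of genus $1$, it has no other singular
point, and it has two real components. One of them, $\Omega$, lies over $(3 - \sqrt5)/2 \leq w \leq 1$. It contains $r$ (for $w = 1$) and $s$
(for $w = 1/2$), and its other points satisfy $u < 0 < v$. The second component is a pseudo-line through $q$. Near $q$ it satisfies
$u - 1 \sim v^3/4$, so it avoids the sector $S = \{v(1-u) > 0\}$.

We first perturb $r$, with
\begin{displaymath}
h_3 = (1-u)u^3, \quad h_4 = (1-u)v^2, \quad h_5 = (1-u)v\zeta, \quad h_6 = (1-u)\zeta^2.
\end{displaymath}
These polynomials vanish on $E$. At $s$ they have weight at least $5$ for the weights $1, 2$ of $a, b$, so the description of $s$ is
unchanged, up to a small change in the coefficient of $a^5$. They belong to the ideal $(u^3, u^2v, v^2)$, so the polar at $r$ remains of the form
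$v = u^2 \cdot (\mbox{positive unit})$, and $p_\lambda(u)$ is divisible by $u^3$. Choose $\lambda$ so that $p_\lambda/u^3$ has four simple positive roots.
Then $\lambda_3 > 0$, and $r$ becomes an ordinary cusp with tangent $F$, whose half-branches lie over $u \leq 0$. Two ovals appear over $u > 0$.
The restriction to $F$ is now $u^3(1-u)(\lambda_3 + (1 + \lambda_6)u)$. Hence $F$ meets the curve at one new point $c$, close to $r$ and with $u < 0$.
It lies below the polar, so the short arc of $\Omega$ from $r$ to $c$ is the one that does not start into $S$.
The two ovals avoid $F$ and meet the polar. They lie therefore in a small square $0 < u, v < \varepsilon$, which is disjoint from $\Omega$ and adjacent to $[qr]$.

Now we make a much smaller perturbation with $v^5, uv^4, u^2v^3, uv^3, v^3$. This keeps the cusp, the intersection with $F$, and the triple
contact with $E$ at $q$. At $s$ these monomials become $1, a, a^2, ab, b^2$, of orders $0, \dots, 4$ along the polar.
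The new polar still passes through $s$, with a small slope. Choose $p_\lambda(a)$ with five simple positive roots.
Then $s$ lies between the two sheets of $\Omega$, so $E$ cuts $\Omega$ at two points $s_1, s_2$ close to $s$.
Two more ovals appear. They avoid $E \cup F$ by Bezout's theorem, and they meet the polar at points where $|b| < a$.
As $S = \{b > a\}$, they are outside of $S$. $\Box$

\subsection{Cremona transformation}

We now smooth the cusp, in two ways distinguished by a sign $\sigma$, and send $E$ to infinity. The result is shown in Figure 1.

\begin{lemma}
Let $e \in \{0, 2\}$ and $\sigma \in \{+, -\}$. Put $e' = e + 1$ if $\sigma = +$, and $e' = e$ if $\sigma = -$.
There exist real numbers $s_1 < s_2$, $k_1 < k_2 < k_3 < 0$, and a non-degenerate polynomial
\begin{displaymath}
f(x, y) = (x - s_1)(x - s_2)\,y^4 + x\prod_{n=1}^3(xy - k_n) + \sum_{0 \leq i \leq j \leq 3} f_{ij}x^iy^j,
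\end{displaymath}
with $f_{00}s_1s_2 \neq 0$, whose zero set in $\mathbb{R}^2$ consists of five empty ovals and of the following six arcs.
\begin{enumerate}
\item
An arc $J$, with ends $y \sim -x^2$, $x \to \pm\infty$.
\item
An arc $P_-$ from $x = -\infty$ to $(s_1, +\infty)$, an arc $P_0$ from $(s_1, -\infty)$ to $(s_2, -\infty)$, and an arc $P_+$ from
$(s_2, +\infty)$ to $x = +\infty$.
\item
Two arcs $Z_\pm$, having both of their ends at $x = \pm\infty$ and enclosing no oval.
\end{enumerate}
The ends of $P_\pm$ and $Z_\pm$ at $x = \pm\infty$ are of the form $y \sim k_n/x$, with the following values of $n$:
\begin{equation}
\begin{array}{c|cccc}
 & P_- & Z_- & Z_+ & P_+ \\ \hline
\sigma = + & 3 & 1, 2 & 2, 3 & 1 \\
\sigma = - & 1 & 2, 3 & 1, 2 & 3
\end{array}
\label{ends}
\end{equation}
In particular, $Z_\pm$ is above $P_\pm$ if and only if $\sigma = +$. Let $D_\pm$ be the domain above $P_\pm$ and $D_0$ be the domain below $P_0$.
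Then $D_-$ contains exactly $e'$ ovals, and $D_0$, $D_+$ contain none.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[dashed] (-0.8,-3)--(-0.8,2.6) node[above]{$s_1$};
\draw[dashed] (0.8,-3)--(0.8,2.6) node[above]{$s_2$};
\draw[thick] (-6,0.1) .. controls (-2,0.2) and (-1,0.4) .. (-0.9,2.6);
\draw[thick] (0.9,2.6) .. controls (1,-0.4) and (2,-0.6) .. (6,-0.5);
\draw[thick] (-6,0.35) .. controls (-4,0.4) and (-4,0.7) .. (-6,0.65);
\draw[thick] (6,-0.3) .. controls (4,-0.35) and (4,-0.05) .. (6,-0.05);
\draw[thick] (-3.4,0.9) ellipse (0.35 and 0.18);
\draw[thick] (-4,-3) .. controls (-2,-0.5) and (2,-0.5) .. (4,-3);
\draw[thick] (-0.7,-3) .. controls (-0.6,-1.4) and (0.6,-1.4) .. (0.7,-3);
\node at (-5.4,1.05) {$Z_-$}; \node at (5.4,0.35) {$Z_+$};
\node at (-4.5,-0.3) {$P_-$}; \node at (4.6,-0.95) {$P_+$};
\node at (-3,2) {$D_-$}; \node at (3,1.6) {$D_+$};
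\node at (0,-2.3) {$P_0$}; \node at (-3.9,-2.2) {$J$};
\end{tikzpicture}
\caption{The curve $f = 0$ for $e = 0$, $\sigma = +$. The four ovals outside of $D_-$ are not drawn.}
\end{figure}

{\em Proof\/}
Take an admissible quintic of type $e$. Choose affine coordinates centred at $r$ such that $F = \{v = 0\}$, the sector $S$ is locally
$\{v > 0\}$, and the equation is $v^2 - u^3$ plus terms of higher weight, for the weights $2, 3$ of $u, v$. The segment $[qr]$ is on the side $u < 0$.
Let $\ell_E$ be the equation of $E$ with $\ell_E(r) = 1$. Add to the equation of the quintic the polynomial
\begin{displaymath}
\ell_E \cdot \bigl(8\sigma\delta(u + \delta^2)v + 3\delta^2u^2 - 2\delta^4u\bigr),
\end{displaymath}
with $\delta > 0$ small. The intersection with $E$ does not change. In the coordinates $(u/\delta^2, v/\delta^3)$, the curve tends to the cubic
\begin{displaymath}
v^2 + 8\sigma(u+1)v = u(u-1)(u-2).
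\end{displaymath}
The reduced discriminant $u^3 + 13u^2 + 34u + 16$ is positive at $-3$ and $0$, and negative at $-1$. So the cubic has an oval in $u < -1$, on which $v$ has
the sign $\sigma$, and an infinite branch cutting $F$ at three points $r_1, r_2, r_3$, with $u = 0, 1, 2$. These points are on the upper half of the branch if
$\sigma = +$, and on the lower half if $\sigma = -$.
Thus, for $\sigma = +$, the sector $S$ contains the new oval, the short arc $r_1r_2$, and the beginning of a long arc issued from $r_3$; the first two
are on the same side of the long arc as $[qr]$.
For $\sigma = -$, it contains the short arc $r_2r_3$ and the beginning of a long arc issued from $r_1$, but not the new oval.

Take now affine coordinates $(x, \eta)$ in $\mathbb{R}P^2 \setminus F$ such that $S = \{\eta > 0\}$, the point $c$ is the vertical direction, and $r$ is a
direction of negative slope. Then $E = \{\eta = 0\}$ and $q$ is the horizontal direction. The point $r_n$ is the direction $x = k_n\eta$, with
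$k_1 < k_2 < k_3 < 0$. Denote the abscissas of $s_1, s_2$ by the same letters, with $s_1 < s_2$.
Normalize the equation $g(x, \eta)$ of the quintic so that $g(x, 0) = (x - s_1)(x - s_2)$. Its part of degree $5$ is
$\gamma\, x\eta\prod(x - k_n\eta)$. Near $q$ one has $\eta \sim -1/(\gamma x^2)$, so $\gamma > 0$ because $\mathcal{J}_5$ avoids $S$.
Rescaling $\eta$, we make $\gamma = 1$.

The loop $\Omega$ is placed as follows. It comes from infinity in the upper left direction, crosses $E$ twice, and goes to infinity vertically upwards.
The first crossing is $s_1$, since the two arcs in $S$ are disjoint. It comes back vertically from below and leaves in the lower right direction without
crossing $E$ again. Disregarding the two short arcs, it cuts $S$ into a left, a middle and a right part. The left part is the one adjacent to $[qr]$, so it
contains $e'$ ovals, and the right part contains none. In the lower half-plane, $\Omega$ cuts off a domain adjacent to $[s_1s_2]$ and a domain adjacent to
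$[rc]$. Up to the modification at $r$, these two domains are in the interior of $\Omega$, and they contain no oval.

Put $f(x, y) = y^4g(x, 1/y)$. This polynomial has the required form, and it is non-degenerate with $f_{00}s_1s_2 \neq 0$ after a generic translation of $x$.
The affine curve $f = 0$ is the quintic with the six points $q, s_1, s_2, r_1, r_2, r_3$ removed; its only point on $y = 0$ is $c$.
This gives the six arcs and the table (\ref{ends}). The domain $D_-$ is the image of the left part of $S$, and $D_0$ is the image of the domain adjacent to
$[s_1s_2]$. The domain $D_+$ is formed by the images of the right part of $S$ and of the domain adjacent to $[rc]$, glued along a ray of $y = 0$. $\Box$

\section{Trigonal curves}

\subsection{A rational curve with 19 solitary nodes}

Let $\omega = \omega_0 \dots \omega_5$ be a word of six letters $0$ or $1$, and put $\bar\omega_k = 1 - \omega_k$. The word
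\begin{displaymath}
\omega_0 \dots \omega_5 \; 0 \; \bar\omega_5 \dots \bar\omega_0
\end{displaymath}
contains six letters $1$. They separate its seven letters $0$ into seven groups, possibly empty. Let $m_1, \dots, m_7$ be the sizes of these groups.
For instance, $\omega = 000011$ gives $0000110001111$, and $(m_1, \dots, m_7) = (4, 0, 3, 0, 0, 0, 0)$.

Given $\omega$, a sign $\sigma$ and a small $\rho > 0$, define $A(x) = \sum_{k=0}^6 a_kx^k$ and $B(x) = \sum_{k=0}^6 b_kx^k$ as follows.
The absolute values are $|a_k| = \rho^{(3k)^2}$ and $|b_k| = \rho^{(3k+1)^2}$. The sign of $a_0$ is $-\sigma$. For $k \leq 5$, both $b_k$ and $a_{k+1}$
have the sign of $a_k$ if $\omega_k = 1$, and the opposite sign if $\omega_k = 0$. Finally, $b_6 > 0$. Put
\begin{displaymath}
G(x, w) = w^3 - 3xAB\,w - xA^3 - x^2B^3.
\end{displaymath}
For $x = \tau^3$ with $\tau$ real, Cardano's formula gives the roots of $G$:
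\begin{displaymath}
w_0 = \tau A + \tau^2B, \qquad -\frac{w_0}{2} \pm \frac{\sqrt{-3}}{2}\,\tau R(\tau), \qquad \mbox{where } R(\tau) = A(\tau^3) - \tau B(\tau^3).
\end{displaymath}
We say that a point $(x, w)$ has sign $+$, or is {\em upper\/}, if $(w - w_0(x))/x > 0$. It has sign $-$, or is {\em lower\/}, if this number is negative.
We order $\mathbb{R}P^1 \setminus \{0\}$ by increasing values of $1/x$: first from $0^-$ to $-\infty$, then from $+\infty$ to $0^+$.

\begin{lemma}
For small $\rho$, the real curve $G = 0$ consists of the graph of $w_0$ and of $19$ solitary nodes. List the signs of the nodes in order, and add one sign
$\sigma$ at each end. The resulting sequence of $21$ signs splits into seven chains of equal signs. These signs are alternately $\sigma$ and $-\sigma$, and
the $j$-th chain has length $2m_j + 1$.
\end{lemma}

{\em Proof\/}
The polynomial $R$ has degree $19$, and each of its non-zero coefficients has absolute value $\rho^{n^2}$, where $n$ is the exponent. As $n^2$ is strictly
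convex, the roots of $R$ are asymptotic to the non-zero roots of the binomials formed by consecutive terms. So they are real and simple. There are seven roots
$\tau_k \sim a_k/b_k$, of size $\rho^{-(6k+1)}$, and for each $k \leq 5$ a pair of roots asymptotic to $\pm\sqrt{b_k/a_{k+1}} = \pm\rho^{-(6k+4)}$.
The dominant term of $A(x)$ is $a_kx^k$ at $\tau_k$, and $a_{k+1}x^{k+1}$ at the next pair. In particular $A \neq 0$ at these roots.
At each of them, $w_0 = 2\tau A$, and the two imaginary branches cross transversally at $w = -\tau A$. This is a solitary node, and its sign is that of $-A$.

Move away from $0$ along a half-axis, starting with the sign $\sigma$, which is that of $-a_0$. For $k \leq 5$, the root $\tau_k$ has the sign of $a_ka_{k+1}$.
So it lies on the half-axis on which $a_kx^k$ and $a_{k+1}x^{k+1}$ have the same sign. On this half-axis, step $k$ adds two nodes without changing the sign.
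On the other one, it adds a single node and changes the sign. The change takes place on $x < 0$ if $\omega_k = 1$, and on $x > 0$ if $\bar\omega_k = 1$.
The last pair of roots and $\tau_6$ give three consecutive nodes with the sign of $-a_6$; this accounts for the central letter $0$.
Hence each letter $0$ lengthens the current chain by two, and each letter $1$ begins a new chain. $\Box$

\medskip
The same formulas with $A$ and $B$ of degree $1$ give a curve $w^3 = b_1^3x^5 + (\mbox{terms of lower weight})$ with four solitary nodes.
Adding a small cubic polynomial in $x$ turns them into ovals. This is a smoothing of $E_8$ as required in Lemma~1.

\subsection{Replacing two nodes by asymptotes}

Choose two lower nodes $N_1, N_2$, with abscissas $p_1, p_2$ such that $1/p_1 < 1/p_2$. These abscissas cut $\mathbb{R}P^1 \setminus \{0\}$ into three
consecutive intervals $I_-, I_0, I_+$. The polynomial
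\begin{displaymath}
d(x) = (1 - x/p_1)(1 - x/p_2) = 1 + d_1x + d_2x^2
\end{displaymath}
is positive on $I_\pm$ and negative on $I_0$. In the next statement, the fibre coordinate near $x = \infty$ is $y/x^4$.

\begin{proposition}
For any real $k_1 < k_2 < k_3 < 0$, there is a non-degenerate polynomial
\begin{displaymath}
\Theta(x, y) = x^4d(x)\,y^3 + \sum_{j=0}^2 \; \sum_{i=j+1}^{18-4j} \theta_{ij}x^iy^j,
\end{displaymath}
whose terms with $i = j + 1$ add up to $x\prod(xy - k_n)$, and whose real curve over $\mathbb{R}P^1 \setminus \{0\}$ is non-singular and consists of:
\begin{enumerate}
\item
three arcs $\Gamma_-, \Gamma_0, \Gamma_+$ running across $I_-, I_0, I_+$; over $p_1$ and $p_2$, the arcs $\Gamma_\pm$ go to $y = +\infty$ and
$\Gamma_0$ goes to $y = -\infty$;
\item
two arcs $Z'_\pm$, having both of their ends at $x = 0^\pm$ and enclosing no oval;
\item
$17$ empty ovals, one for each node other than $N_1, N_2$. Such an oval lies above $\Gamma_\pm$ or below $\Gamma_0$ if and only if the node is upper.
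\end{enumerate}
The ends at $x = 0^\pm$ are of the form $y \sim k_n/x$. They are distributed as in (\ref{ends}), with $\Gamma_\pm, Z'_\pm$ in place of $P_\pm, Z_\pm$.
\end{proposition}

{\em Proof\/}
Give $x, w$ the weights $1, 7$. Then $G$ has weighted degree $21$. The curve is non-singular over $x = 0$ and $x = \infty$, because $a_0b_6 \neq 0$.
Add to $G$ a small multiple of $x\,d(x)^2h(x)$, where $h$ has degree $16$ and has suitable signs at the abscissas of the $17$ other nodes.
These nodes become ovals, while $N_1$ and $N_2$ remain solitary nodes. The fibre $x = \infty$ now has three distinct points, one of them real.

Let $\bar k$ be the mean of the $k_n$, and write $\prod(w - k_n + \bar k) = w^3 + \kappa_2w + \kappa_3$. Add $d(x)^2(\varepsilon^2\kappa_2w + \varepsilon^3\kappa_3)$,
with $\varepsilon > 0$ much smaller than the previous perturbation, and call the result $\tilde G$. Near the origin, the curve is now
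\begin{displaymath}
\prod \bigl(w - \varepsilon(k_n - \bar k)\bigr) = x \cdot (\mbox{unit of sign } {-\sigma}).
\end{displaymath}
For $\sigma = -$, the arc between the first two points of the fibre $x = 0$ lies in $x > 0$, the arc between the last two lies in $x < 0$, and the curve
leaves from the first point to the left and from the third point to the right. For $\sigma = +$, left and right are exchanged. This agrees with (\ref{ends}).

Let $w = l(x)$ be the line through $N_1$ and $N_2$. As these points are double,
\begin{displaymath}
\tilde G(x, l + d\,W) = d^2 \cdot (d\,W^3 + c_7W^2 + c_{12}W + c_{17}),
\end{displaymath}
where $c_n(x)$ is a polynomial of degree at most $n$. The second factor defines a non-singular curve, in which each of the two nodes is replaced by a pair
of imaginary points. Substitute $W = \varepsilon(xy - \bar k) - l(0)$ in this factor, and multiply by $x/\varepsilon^3$. We get a polynomial $\Theta$ of the required
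form. A small change of the coefficients $\theta_{i0}$, $i \geq 2$, makes it non-degenerate.

In a fibre, differences of $y$ are differences of $w$ divided by $\varepsilon x\,d(x)$. So the upper ovals are above the arcs $\Gamma_\pm$ and below $\Gamma_0$,
and the lower ones are on the opposite side. As $N_i$ is lower, $(w_0 - l)/x$ is positive at $p_i$. Hence $y$ tends to $+\infty$ on the side of $p_i$ where
$d > 0$, and to $-\infty$ on the other side. $\Box$

\section{$M$-curves near a triple conic}

Fix $e, \sigma, \omega, N_1, N_2$. In the sequence of $21$ signs of Lemma~4, let $n_-$, $n_0$ and $n_+$ be the numbers of signs $+$ lying respectively
before $N_1$, between $N_1$ and $N_2$, and after $N_2$.

\begin{proposition}
There is a real algebraic $M$-curve of degree $9$ with real scheme
$\langle \mathcal{J} \amalg 1 \langle e' + n_- \rangle \amalg 1 \langle n_0 \rangle \amalg 1 \langle n_+ \rangle \amalg \beta \rangle$,
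where $\beta = 25 - e' - n_- - n_0 - n_+$.
\end{proposition}

{\em Proof\/}
Take $f$ from Lemma~3, and then $\Theta$ from Proposition~1 with the same $k_n$.

{\em The equation.\/}
Let $(x, z)$ be affine coordinates in the plane, and put $y = z - x^2$. For $j \leq 2$ and $n = 9 - 2j$, let $\mu_{ij} = x^i$ if $i \leq n$, and
$\mu_{ij} = x^{2n-i}z^{i-n}$ if $n < i \leq 2n$. This monomial has degree at most $n$, and it is congruent to $x^i$ modulo $y$.
With a constant $M > 0$ to be chosen below, define
\begin{displaymath}
\Phi_t = f(x, y) + y^3z^2(d_1tx + d_2t^2z) - Mt\,y^4z + \sum_{j=0}^2 \; \sum_{i=j+2}^{18-4j} \theta_{ij}\,t^{i-j-1}\mu_{ij}\,y^j.
\end{displaymath}
The polynomial $f$ is the sum of $x^2y^4 + x^4y^3 = x^2y^3z$ and of monomials $x^iy^j$ with $i + 2j \leq 9$. So $\Phi_t$ has degree $9$ in $(x, z)$.
We shall describe the curve $\Phi_t = 0$ for small $t > 0$.

In the coordinates $X = tx$, $Z = t^2z$, and with $Y = Z - X^2 = t^2y$, one has
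\begin{equation}
t^{10}\Phi_t = Y^3K_t + t^3Y^2G_2 + t^6YG_1 + t^9G_0.
\label{big}
\end{equation}
Here $K_t$ is a cubic which tends to $K = Z(X - Z/p_1)(X - Z/p_2)$ as $t \to 0$. The polynomial $G_j$ has degree at most $9 - 2j$ and has a limit, whose restriction
to $Y = 0$ is the coefficient of $y^j$ in $\Theta(X, y)$. So the curve tends to the union of the conic $Q = \{Y = 0\}$ counted three times, of its tangent
$L = \{Z = 0\}$ at the origin $o$, and of the two lines $L_i = \{Z = p_iX\}$. The line $L_i$ joins $o$ to the point of $Q$ with abscissa $p_i$, see Figure 2.
The interior of $Q$ is $Y > 0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0) -- (-1.2,3.6) arc (126.87:270:2) -- cycle;
\fill[gray!25] (0,0) -- (1.2,3.6) arc (53.13:-90:2) -- cycle;
\fill[gray!25] (1.2,3.6) arc (53.13:126.87:2) -- (-1.7,5.1) -- (1.7,5.1) -- cycle;
\fill[gray!25] (0,0) -- (-0.45,-1.35) -- (0.45,-1.35) -- cycle;
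\draw[very thick] (0,2) circle (2);
\draw (-3.2,0) -- (3.2,0) node[right]{$L$};
\draw (0.45,-1.35) -- (-1.7,5.1) node[left]{$L_1$};
\draw (-0.45,-1.35) -- (1.7,5.1) node[right]{$L_2$};
\node at (-1.3,1.8) {$O_-$}; \node at (1.3,1.8) {$O_+$}; \node at (0,4.55) {$O_0$};
\node at (-2.4,2) {$I_-$}; \node at (2.4,2) {$I_+$}; \node at (0,3.6) {$I_0$};
\node at (0.4,-0.3) {$o$};
\end{tikzpicture}
\caption{The limit curve. The interiors of the three large ovals tend to the shaded domains.}
\end{figure}

{\em The patchwork.\/}
Expand $\Phi_t$ in the monomials $x^iy^j$, and let
\begin{displaymath}
\nu(i, j) = \max(0,\; i - j - 1,\; i + 2j - 10,\; j - 4).
\end{displaymath}
The coefficient of $x^iy^j$ is divisible by $t^{\nu(i,j)}$. The four affine functions correspond, in this order, to the following polygons and polynomials:
\begin{center}
\begin{tabular}{l l}
vertices of $\Delta_k$ & $\varphi_k$ \\ \hline
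$(0,0), (1,0), (4,3), (2,4), (0,4)$ & $f$ \\
$(1,0), (18,0), (6,3), (4,3)$ & $\Theta$ \\
$(4,3), (6,3), (0,6), (2,4)$ & $y^3K(x, y + x^2)$ \\
$(0,4), (2,4), (0,6)$ & $y^4H(x, y)$
\end{tabular}
\end{center}
where $H = (x - s_1)(x - s_2) + d_1xy + d_2y^2 - My$.
Indeed, the only terms of $\Phi_t$ missing from this table are $-Mt\,x^2y^4$ and the multiples of $t^{i-j-1}x^{i-2l}y^{j+l}$ coming from $\mu_{ij}$, with
$j \leq 2$ and $1 \leq l \leq i + 2j - 9$. For the former, $\nu(2,4) = 0 < 1$. For the latter, the four affine functions take the values
\begin{displaymath}
0, \qquad i - j - 1 - 3l, \qquad i + 2j - 10, \qquad j + l - 4 \leq i + 3j - 13,
\end{displaymath}
which are all less than $i - j - 1$. So these terms have order greater than $\nu$.

The conic $H = 0$ is a hyperbola with asymptotic directions $x = y/p_i$. After the homothety of ratio $1/M$, it tends as $M \to \infty$ to
$(x - y/p_1)(x - y/p_2) = y$. This limit has one branch in $y \geq 0$, tangent to $y = 0$, and one branch in $y < 0$.
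Fix a large $M$. Then one branch $H_1$ of $H = 0$ has both ends in $y > 0$, and passes below $y = 0$ between $(s_1, 0)$ and $(s_2, 0)$. The other branch $H_2$ lies in $y < 0$.
As $s_1 < s_2$ and $1/p_1 < 1/p_2$, the unbounded arc of $H_1$ issued from $(s_i, 0)$ has the direction of $L_i$.

The polynomials $\varphi_1, \varphi_2, \varphi_4$ are non-degenerate. In $(\mathbb{R}^*)^2$, the curve $\varphi_3 = 0$ is the disjoint union of $L, L_1, L_2$. Its only
degenerate truncation is on the outer edge from $(6,3)$ to $(0,6)$, which corresponds to $X, Y \to \infty$.
Consider a large box $|X|, |Y| \leq N$, whose projection contains $p_1$, $p_2$ and the abscissas of the ovals of $\Theta$.
In this box the outer edge plays no role. Nor do the terms of $\Phi_t$ lying outside of $\bigcup \Delta_k$: they have order greater than $\nu$, and for such
$(i,j)$, the monomial $t^{\nu(i,j)}x^iy^j$ is one of the corresponding monomials of $\Delta_2 \cup \Delta_3$ multiplied by powers of $X$ and $Y$.
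So in the box, the curve is obtained by gluing the four charts.

Outside of the box, the curves $L, L_1, L_2, Q$ are pairwise disjoint in $\mathbb{R}P^2$, and we use (\ref{big}). There is one arc close to each of the three lines.
Near $Q$, put $Y = t^3\hat y$ and divide by $t^9$. The equation tends to $\Theta(X, \hat y) = 0$, and this remains true at the point at infinity of $Q$, in the
coordinates $1/X$ and $\hat y/X^4$. So there is one more arc, which continues one of the arcs $\Gamma$ through $X = \infty$.

{\em The components.\/}
Along the common edges, the ends are matched as follows. The six ends $y \sim k_n/x$ of $f$ are glued to those of $\Theta$. The ends of $J$ are glued to $L$.
The ends $(s_i, +\infty)$ and $(s_i, -\infty)$ of $f$ are glued to the arcs of $H_1$ leaving $(s_i, 0)$ into $y > 0$ and $y < 0$ respectively.
The ends of $H_1$ are glued to the chords cut out by $Q$ on $L_1, L_2$, and those of $H_2$ to the parts of these lines outside of $Q$.
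Finally, over $p_i$, the chord is glued to the end $y \to +\infty$ of $\Theta$, and the outer part of $L_i$ to the end $y \to -\infty$.
We get the following components.
\begin{enumerate}
\item
The pseudo-line $J \cup L$.
\item
The $5$ ovals of $f$ and the $17$ ovals of $\Theta$.
\item
Two empty ovals $Z_\pm \cup Z'_\pm$, by (\ref{ends}).
\item
An oval formed by $P_0$ and the arc of $H_1$ in $y < 0$. It is empty, since $D_0$ contains no oval.
\item
An oval $O_-$ formed by $P_-$, an arc of $H_1$, the chord on $L_1$, and $\Gamma_-$. Likewise, an oval $O_+$ formed by $P_+$, an arc of $H_1$, the chord
on $L_2$, and $\Gamma_+$.
\item
An oval $O_0$ formed by $H_2$, the outer parts of $L_1$ and $L_2$, and $\Gamma_0$.
\end{enumerate}
There are $22 + 2 + 1 + 3 = 28$ ovals. The real part is non-singular, so after an arbitrarily small further perturbation, if necessary, we have a non-singular $M$-curve.

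The interior of $O_\pm$ is close to the segment of the disc $Y > 0$ adjacent to the arc $I_\pm$. It meets the chart of $f$ in $D_\pm$, and the chart of $\Theta$ in the
domain above $\Gamma_\pm$. The interior of $O_0$ is close to the curvilinear triangle outside of $Q$ bounded by $I_0$, $L_1$ and $L_2$. Near $o$ it is the convex
side of $H_2$. So it does not meet the chart of $f$, and it meets the chart of $\Theta$ in the domain below $\Gamma_0$.
By Proposition~1, the ovals of $\Theta$ inside of $O_-$, $O_0$, $O_+$ are those coming from the upper nodes over $I_-$, $I_0$, $I_+$.
The oval $Z_\pm \cup Z'_\pm$ is inside of $O_\pm$ if and only if $\sigma = +$; these two ovals correspond to the two end signs of the sequence.
By Lemma~3, exactly $e'$ ovals of $f$ are inside of $O_-$, and none is inside of $O_+$. All remaining ovals are exterior. $\Box$

\section{Counting the ovals}

\subsection{Proof of Theorem 1}

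Let first $\sigma = +$. The chains $1, 3, 5, 7$ are upper, and the chains $2, 4, 6$ consist of lower nodes. Choose $N_1$ in the second chain.
By Proposition~2, the numbers of ovals inside of $O_-, O_0, O_+$ are
\begin{align*}
&2m_1 + 2 + e, \quad 2m_3 + 1, \quad 2m_5 + 2m_7 + 2 && \mbox{if $N_2$ is in the fourth chain,} \\
&2m_1 + 2 + e, \quad 2m_3 + 2m_5 + 2, \quad 2m_7 + 1 && \mbox{if $N_2$ is in the sixth chain.}
\end{align*}
In both cases the three numbers are positive and exactly one is odd, so every word $\omega$ contradicts the conjecture.
For example, $\omega = 000000$ and $e = 0$ give
\begin{displaymath}
\langle \mathcal{J} \amalg 1 \langle 1 \rangle \amalg 1 \langle 2 \rangle \amalg 1 \langle 16 \rangle \amalg 6 \rangle.
\end{displaymath}
Figure 3 lists the schemes obtained from $25$ words, with the odd number written first.

\begin{figure}[p]
\centering
\small
\begin{tabular}{c c | c c | c c}
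 & & \multicolumn{2}{c|}{$e = 0$} & \multicolumn{2}{c}{$e = 2$} \\
$\omega$ & $m_1 \dots m_7$ & chain 4 & chain 6 & chain 4 & chain 6 \\ \hline
 & & \multicolumn{2}{c|}{$\beta = 18$} & \multicolumn{2}{c}{$\beta = 16$} \\
010000 & 1500010 & (1,2,4) & (1,2,4) & (1,2,6) & (1,2,6) \\
100000 & 0600001 & (1,2,4) & (3,2,2) & (1,4,4) & (3,2,4) \\ \hline
 & & \multicolumn{2}{c|}{$\beta = 14$} & \multicolumn{2}{c}{$\beta = 12$} \\
000100 & 3301000 & (1,2,8) & (1,2,8) & (1,2,10) & (1,2,10) \\
001000 & 2400100 & (1,4,6) & (1,4,6) & (1,4,8) & (1,4,8) \\
011001 & 1022020 & (5,2,4) & (1,4,6) & (5,2,6) & (1,6,6) \\
010101 & 1112110 & (3,4,4) & (1,4,6) & (3,4,6) & (1,6,6) \\
110100 & 0013012 & (3,2,6) & (5,2,4) & (3,4,6) & (5,4,4) \\
111000 & 0004003 & (1,2,8) & (7,2,2) & (1,4,8) & (7,2,4) \\ \hline
 & & \multicolumn{2}{c|}{$\beta = 10$} & \multicolumn{2}{c}{$\beta = 8$} \\
000001 & 5200000 & (1,2,12) & (1,2,12) & (1,2,14) & (1,2,14) \\
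000010 & 4210000 & (3,2,10) & (1,4,10) & (3,2,12) & (1,4,12) \\
000110 & 3022000 & (5,2,8) & (1,6,8) & (5,2,10) & (1,6,10) \\
001010 & 2121100 & (5,4,6) & (1,6,8) & (5,4,8) & (1,8,8) \\
001101 & 2012200 & (3,6,6) & (1,6,8) & (3,6,8) & (1,8,8) \\
011000 & 1040020 & (9,2,4) & (1,4,10) & (9,2,6) & (1,6,10) \\
010100 & 1130110 & (7,4,4) & (1,4,10) & (7,4,6) & (1,6,10) \\
011011 & 1010320 & (3,4,8) & (1,4,10) & (3,6,8) & (1,6,10) \\
101000 & 0140011 & (9,2,4) & (3,2,10) & (9,4,4) & (3,4,10) \\
110001 & 0032002 & (7,2,6) & (5,2,8) & (7,4,6) & (5,4,8) \\
111110 & 0000025 & (1,2,12) & (11,2,2) & (1,4,12) & (11,2,4) \\ \hline
 & & \multicolumn{2}{c|}{$\beta = 6$} & \multicolumn{2}{c}{$\beta = 4$} \\
000000 & 7000000 & (1,2,16) & (1,2,16) & (1,2,18) & (1,2,18) \\
000011 & 4030000 & (7,2,10) & (1,8,10) & (7,2,12) & (1,8,12) \\
001100 & 2030200 & (7,6,6) & (1,6,12) & (7,6,8) & (1,8,12) \\
110000 & 0050002 & (11,2,6) & (5,2,12) & (11,4,6) & (5,4,12) \\
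111100 & 0000304 & (1,2,16) & (9,2,8) & (1,4,16) & (9,4,8) \\
111111 & 0000007 & (1,2,16) & (15,2,2) & (1,4,16) & (15,2,4)
\end{tabular}
\caption{Schemes obtained with $\sigma = +$, according to the chain containing $N_2$}
\end{figure}

Let now $\sigma = -$, $e = 2$ and $\omega_0 = 0$. The chains $2, 4, 6$ are upper. As $m_1 \geq 1$, the first chain contains a lower node, which we take as $N_1$.
We take $N_2$ in the fifth chain. The three numbers are then
\begin{displaymath}
2, \qquad 2m_2 + 2m_4 + 2, \qquad 2m_6 + 1.
\end{displaymath}
This gives the six further schemes of Figure 4.

\begin{figure}[ht]
\centering
\begin{tabular}{c c c c}
$\omega$ & $m_1 \dots m_7$ & scheme & $\beta$ \\ \hline
000000 & 7000000 & (1,2,2) & 20 \\
011000 & 1040020 & (5,2,2) & 16 \\
011110 & 1000240 & (9,2,2) & 12 \\
010001 & 1320010 & (3,2,8) & 12 \\
011111 & 1000060 & (13,2,2) & 8 \\
011100 & 1003030 & (7,2,8) & 8
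\end{tabular}
\caption{Schemes obtained with $\sigma = -$ and $e = 2$}
\end{figure}

For a scheme with exactly one odd nest, $\beta$ is even and at most $20$. For $\beta = 20, 18, 16, 14, 12, 10, 8$, there are respectively $1, 2, 4, 6, 9, 12, 16$
such schemes. All of them appear in Figures 3 and 4, with the exception of $(5,6,6)$. The last block of Figure 3 contains the two lists for $\beta = 6$ and $\beta = 4$.
$\Box$

\subsection{More on jumps}

We end with a comparison with \cite{flt2}, in the terminology of \cite{flt1}. Nothing in this subsection is used above.
A curve has a {\em jump\/} in a non-empty oval $O$ if some line, passing through an inner oval of another nest and through an exterior empty oval $D$,
separates two ovals inside of $O$. The oval $O$ is {\em crossing\/} if it cuts the segments that join such ovals $D$ to the other nests without meeting $\mathcal{J}$,
and {\em non-crossing\/} if it cuts none of them.
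A nest is {\em separating\/} if the lines through two of its inner ovals cut the segments that join the other two nests without meeting $\mathcal{J}$.

In our curves, the jump is in the nest that contains two upper chains, and $D$ belongs to the lower chain between them.
The other even nest is $O_-$. It is non-separating, because the inner ovals of the three nests lie along three successive arcs of the conic $Q$.
If $N_2$ is in the fifth or the sixth chain, the jump is in $O_0$, which is non-crossing. This is one of the two situations allowed by Theorem~2 of the
preprint \cite{flt2}, and these curves alone disprove the conjecture.
If $N_2$ is in the fourth chain, the jump is in $O_+$, which is crossing. This combination is admissible according to Proposition~1 of \cite{flt2},
but it is absent from the shorter list stated in Theorem~2 there, where a crossing jump always comes with a separating even nest.
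That list appears therefore to be incomplete; we have not traced the origin of the discrepancy.

\begin{thebibliography}{99}

\bibitem{dik} A. Degtyarev, I. Itenberg, V. Kharlamov,
{\em On deformation types of real elliptic surfaces\/}, Amer. J. Math. 130 (2008), 1561--1627.

\bibitem{flt1} S. Fiedler-Le Touz\'e,
{\em $M$-curves of degree $9$ with three nests\/}, arXiv:0806.4446.

\bibitem{flt2} S. Fiedler-Le Touz\'e,
{\em Korchagin's third conjecture\/}, arXiv:1611.07815.

\bibitem{gjkw} Z. Geiselmann, M. Joswig, L. Kastner, M. Wack,
{\em Complete enumeration of maximal T-curves in degrees eight and nine\/}, arXiv:2611.16659.

\bibitem{ko1} A. B. Korchagin,
{\em Construction of new $M$-curves of 9th degree\/}, Lecture Notes in Math. 1524, Springer (1992), 296--307.

\bibitem{ko2} A. B. Korchagin,
{\em Smoothing of 6-fold singular points and constructions of 9th degree $M$-curves\/}, Amer. Math. Soc. Transl. (2) 173 (1996), 141--155.

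\bibitem{or1} S. Yu. Orevkov,
{\em Riemann existence theorem and construction of real algebraic curves\/}, Ann. Fac. Sci. Toulouse Math. (6) 12 (2003), 517--531.

\bibitem{or2} S. Yu. Orevkov,
{\em Algebraically unrealizable complex orientations of plane real pseudoholomorphic curves\/}, arXiv:2010.09130.

\bibitem{vi1} O. Ya. Viro,
{\em Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7\/}, Lecture Notes in Math. 1060, Springer (1984), 187--200.

\bibitem{vi2} O. Ya. Viro,
{\em Real algebraic plane curves: constructions with controlled topology\/}, Leningrad Math. J. 1 (1990), 1059--1134.

\bibitem{vi3} O. Ya. Viro,
{\em Patchworking real algebraic varieties\/}, arXiv:math/0611382.

\end{thebibliography}
\end{document}
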